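\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ab}[1]{\lvert#1\rvert}
\newcommand{\cop}[1]{\widehat{#1}}
\newcommand{\ph}{\varphi}
\let\leq\leqslant
\let\geq\geqslant

\title{On the Kohayakawa--Kreuter conjecture for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-uniform hypergraph is Ramsey for $(H_1,\dots,H_r)$ if, however its edges are $r$-colored, some color $i$ contains a copy of $H_i$. For graphs, the Kohayakawa--Kreuter conjecture, now a theorem, places the threshold for this property in the binomial random graph at $n^{-1/m_2(H_1,H_2)}$. Its analogue for hypergraphs is known to have counterexamples. We show that these are sporadic: for every $k$ and every $\eta>0$, the predicted threshold is correct for all but finitely many strictly balanced pairs with $m_k(H_2)\geq 1+\eta$. In particular, it is correct for every tuple in which $m_k(H_2)$ exceeds a constant depending only on $k$. We also confirm it for all tuples of complete hypergraphs. The proof uses the balance function of Kuperwasser, Samotij, and Wigderson to bound the length of a random coloring process.
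\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ramsey properties of random graphs}
A \emph{$k$-graph} is a $k$-uniform hypergraph. We write $v_J$ and $e_J$ for the numbers of vertices and edges of a $k$-graph $J$, and $G^k_{n,p}$ for the binomial random $k$-graph. A $k$-graph $G$ is \emph{Ramsey for $(H_1,\dots,H_r)$} if every coloring of its edges with colors $1,\dots,r$ has, for some $i$, a copy of $H_i$ in color $i$. We want to know how large $p$ must be for $G^k_{n,p}$ to have this property.

Three densities are relevant. The \emph{maximal density} $m(G)$ is the largest value of $e_J/v_J$ over subgraphs $J\subseteq G$ with $v_J\geq1$. The \emph{$k$-density}\footnote{A $k$-graph with exactly one edge has $k$-density $1/k$ by convention. All the $k$-graphs $H_i$ have at least one edge.} and the \emph{mixed $k$-density} are
\[
 m_k(H)\coloneqq\max_{J\subseteq H,\ v_J>k}\frac{e_J-1}{v_J-k},
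 \qquad
 m_k(H_1,H_2)\coloneqq\max_{J\subseteq H_1,\ v_J\geq k}\frac{e_J}{v_J-k+1/m_k(H_2)}.
\]
Throughout the paper, a \emph{tuple} is a sequence $(H_1,\dots,H_r)$ of $k$-graphs with $r\geq2$, $m_k(H_1)\geq\dots\geq m_k(H_r)$, and $m_k(H_2)>1$. We say that it \emph{has the Kohayakawa--Kreuter threshold} if there are constants $c,C>0$ for which
\[
 \lim_{n\to\infty}\Pr\bigl(G^k_{n,p}\text{ is Ramsey for }(H_1,\dots,H_r)\bigr)=
 \begin{cases}
 1&\text{if }p\geq Cn^{-1/m_k(H_1,H_2)},\\
 0&\text{if }p\leq cn^{-1/m_k(H_1,H_2)}.
 \end{cases}
\]
The two lines are called the \emph{$1$-statement} and the \emph{$0$-statement}.

For $k=2$, every tuple has this threshold. R\"odl and Ruci\'nski~\cite{RR} proved this when $H_1=\dots=H_r$, and Kohayakawa and Kreuter~\cite{KK} conjectured it in general. The $1$-statement of their conjecture is due to Mousset, Nenadov, and Samotij~\cite{MNS}. The $0$-statement was proved in two stages. First, building on work of Hyde~\cite{Hyde} and of Kuperwasser and Samotij~\cite{KS}, Kuperwasser, Samotij, and Wigderson~\cite{KSW} and, independently, Bowtell, Hancock, and Hyde~\cite{BHH} reduced it to a deterministic coloring problem, which they solved in most cases. Christoph, Martinsson, Steiner, and Wigderson~\cite{CMSW} then solved the remaining cases.

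\subsection{Ramsey properties of random hypergraphs}
For larger $k$, the same assertion is false, as Gugelmann, Nenadov, Person, \v{S}kori\'c, Steger, and Thomas~\cite{GNPSST} showed. Here is one source of counterexamples. Given a graph $H$, let $H^+$ be the $k$-graph obtained by adding the same $k-2$ new vertices to every edge. Then $m_k(H_1^+,H_2^+)=m_2(H_1,H_2)$, and if $K_N$ is Ramsey for $(H_1,H_2)$, then $K_N^+$ is Ramsey for $(H_1^+,H_2^+)$. But $m(K_N^+)\leq\binom N2/k$, so for large $k$ a copy of $K_N^+$ appears in $G^k_{n,p}$ well below the predicted threshold. For two triangles, this happens as soon as $k=4$. One is therefore led to the following problem, studied in \cite{GNPSST,BHH}; see also the survey of Conlon~\cite{Conlon}.

\begin{problem}\label{prob:main}
For a given $k\geq3$, which tuples of $k$-graphs have the Kohayakawa--Kreuter threshold?
\end{problem}

Only the $0$-statement is in question. The $1$-statement was proved in the symmetric case by Friedgut, R\"odl, and Schacht~\cite{FRS} and by Conlon and Gowers~\cite{CG}, and for complete hypergraphs in \cite{GNPSST}. The proof in \cite{MNS} covers all uniformities, as noted at the end of that paper.

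\begin{theorem}[Mousset--Nenadov--Samotij~\cite{MNS}]\label{thm:one}
The $1$-statement holds for every tuple of $k$-graphs.
\end{theorem}

For the $0$-statement, we may discard all colors but the first two and replace $H_1,H_2$ by subgraphs. Call a $k$-graph \emph{strictly $k$-balanced} if it alone attains the maximum defining its $k$-density. A pair $(H,L)$ with $m_k(H)\geq m_k(L)>1$ is \emph{strictly balanced} (a \emph{heart}, in the language of \cite{BHH}) if $L$ is strictly $k$-balanced and either
\begin{itemize}
\item $m_k(H)=m_k(L)$ and $H$ is strictly $k$-balanced, or
\item $m_k(H)>m_k(L)$ and $H$ alone attains the maximum defining $m_k(H,L)$.
\end{itemize}
Every tuple has a \emph{strictly balanced pair of subgraphs}, that is, a strictly balanced pair $(H,L)$ with $H\subseteq H_1$, $L\subseteq H_2$, $m_k(L)=m_k(H_2)$, and $m_k(H,L)=m_k(H_1,H_2)$. The reduction to a deterministic problem holds for hypergraphs as well.

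\begin{theorem}[Bowtell--Hancock--Hyde~\cite{BHH}]\label{thm:prob}
Let $(H,L)$ be a strictly balanced pair of $k$-graphs. If every $k$-graph $G$ that is Ramsey for $(H,L)$ has $m(G)>m_k(H,L)$, then the $0$-statement holds for $(H,L)$.
\end{theorem}

Following \cite{KSW}, we call the hypothesis of this theorem the \emph{deterministic lemma} for $(H,L)$. Nenadov, Person, \v{S}kori\'c, and Steger~\cite{NPSS} verified it when $H=L$ is complete. In the asymmetric case, the best result is that of Bowtell, Hancock, and Hyde~\cite{BHH}, who verified it when $L$ has weak chromatic number greater than $k$ and when $m(L)>\binom{v_H}{k-2}+1$. A typical $L$ satisfies the first condition. However, if $L$ is $k$-colorable, then no matter how dense it is, these conditions cover only finitely many $H$. They also omit every pair of complete $k$-graphs in which the smaller one has at most $k(k-1)$ vertices.

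\subsection{New results}
Our main theorem answers Problem~\ref{prob:main} up to finitely many strictly balanced pairs, provided that $m_k(H_2)$ is bounded away from $1$.

\begin{theorem}\label{thm:main}
For every $k\geq3$ and $\eta>0$, there is a finite set $\mathcal E$ of pairs of $k$-graphs with the following property. If a tuple $(H_1,\dots,H_r)$ with $m_k(H_2)\geq1+\eta$ has a strictly balanced pair of subgraphs outside $\mathcal E$, then it has the Kohayakawa--Kreuter threshold.
\end{theorem}

The examples above show that an exceptional set is needed. The next statement has no exceptions and no balancedness assumption. Its second part is the hypergraph counterpart of the theorem of \cite{KSW} for graphs with $m_2(H_2)>11/5$.

\begin{theorem}\label{thm:dense}
For every $k\geq3$ and $\eta>0$, there is a constant $D$ such that every tuple of $k$-graphs with $m_k(H_1)\geq D$ and $m_k(H_2)\geq1+\eta$ has the Kohayakawa--Kreuter threshold. In particular, so does every tuple with $m_k(H_2)\geq D_k$, where $D_k$ depends only on $k$.
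\end{theorem}

The same examples show that $D_k$ must tend to infinity with $k$. Among complete hypergraphs there are no exceptions at all.

\begin{theorem}\label{thm:cliques}
If $k\geq3$ and $t_1\geq\dots\geq t_r>k$, then $(K^{(k)}_{t_1},\dots,K^{(k)}_{t_r})$ has the Kohayakawa--Kreuter threshold.
\end{theorem}

We do not determine $\mathcal E$, and we do not know whether it can be chosen independently of $\eta$. We do obtain two explicit sufficient conditions that involve no $\eta$; see Proposition~\ref{prop:det}.

\begin{remark}
For graphs, the main route to the deterministic lemma~\cite{KSW,CMSW} is to split $G$ into one part that is too sparse to contain $L$ and one that is too sparse to contain $H$. This is impossible for $k\geq3$. Fix $\beta>1$ and let $G=K_N^{(k)}$ with $N$ large. A subgraph of $k$-density at most $\beta$ has at most $\beta N$ edges, so its complement $H$ satisfies
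\[
 m_k(H,L)\geq\frac{\binom Nk-\beta N}{N-k+1}>\frac1N\binom Nk=m(G)
\]
for every $L$ with $m_k(L)>1$. Thus the conjecture of \cite{KSW} for finite families of graphs has no hypergraph analogue, even at large densities, and a proof of Theorem~\ref{thm:dense} has to use the fact that only one $L$ is forbidden.
\end{remark}

\subsection{Organization}
Section~\ref{sec:outline} outlines the argument, and Section~\ref{sec:prelim} introduces clusters of copies of $H$. In Section~\ref{sec:det}, we state our deterministic lemma, deduce the theorems from it, and prove its two easier cases. Its main case is proved in Section~\ref{sec:dense}. Appendix~\ref{sec:cliques} treats complete hypergraphs.

\section{Proof outline}\label{sec:outline}
Let $\alpha=m_k(H,L)$ and suppose that $m(G)\leq\alpha$. We need an $L$-free set of blue edges that meets every copy of $H$ in $G$.

Our starting point is the central idea of \cite{KSW}: when a minimal Ramsey graph is explored along copies of $H$ and $L$, its \emph{balance} $e-\alpha v$ never decreases. (A similar statement appears in \cite{Hyde}.) In \cite{KSW}, this bounds the number of degenerate exploration steps and thereby makes a union bound possible. We use it to build a coloring. The balance starts above $-k\alpha$ and is never positive, so all the overlaps between copies of $H$ are paid for out of a total budget of $k\alpha$.

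Now reverse the exploration: repeatedly take a copy of $H$ with no blue edge, color one of its edges blue, and delete that edge. If each deletion used one unit of the budget, as it would in a matroid of nullity $k\alpha$, we would finish within $k\alpha$ steps. At each step we may choose among roughly $\alpha v_H$ edges spanning only $v_H$ vertices. If we choose at random, then the blue hypergraph has no more copies of any given structure than one expects in a random $k$-graph with $v_H$ vertices and edge probability $O(1/v_H)$. As $m_k(L)>1$, this is sparse enough for us to avoid $L$.

The difficulty is that $\alpha$ need not be an integer, so a deletion may use an arbitrarily small part of the budget. We show that the process can be steered so that all but $O(\alpha)$ of the blue edges cannot lie in a blue copy of $L$, for structural reasons. This argument requires that $v_H=O(\alpha)$ and that $v_L$ is at most polynomial in $v_H$. Two short deterministic arguments handle the cases in which one of these requirements fails.

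\section{Preliminaries}\label{sec:prelim}
From now on, $(H,L)$ is a strictly balanced pair of $k$-graphs, and
\[
 \alpha\coloneqq m_k(H,L),\qquad\beta\coloneqq m_k(L),\qquad v\coloneqq v_H.
\]
Note that $\alpha\geq\beta>1$ and $v,v_L>k$. Copies of $H$ and $L$ are denoted by $\cop H$ and $\cop L$. We regard a set of edges as a $k$-graph on the vertices that it covers.

\subsection{Numerical facts}
Define the \emph{deficit} of a $k$-graph $J$, the negative of its balance, by
\[
 \ph(J)\coloneqq\alpha v_J-e_J.
\]
Then $m(G)\leq\alpha$ if and only if $\ph$ is non-negative on all subgraphs of $G$. We always have $\ph(J\cup J')+\ph(J\cap J')=\ph(J)+\ph(J')$. Since $H$ attains the maximum defining $\alpha$,
\begin{equation}\label{eq:H}
 \ph(H)=\alpha(k-1/\beta)<k\alpha,\qquad\text{and}\qquad\ph(J)\geq\ph(H)\quad\text{if }J\subseteq H\text{ and }v_J\geq k.
\end{equation}
In particular, $\alpha(v-k)\leq e_H\leq v^k$. Likewise,
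\begin{equation}\label{eq:L}
 e_L=\beta(v_L-k)+1,\qquad\text{and}\qquad e_J\leq\beta(v_J-k)+1\quad\text{if }J\subseteq L\text{ and }v_J\geq k.
\end{equation}
It follows that any $t\leq v-k$ vertices of $H$ meet at least $\alpha t$ edges of $H$, and any $t\leq v_L-k$ vertices of $L$ meet at least $\beta t$ edges of $L$. In particular, both $k$-graphs have minimum degree at least two.

\subsection{Clusters}
\begin{definition}
A family of copies of $H$ is \emph{connected} if any two of its members are joined by a sequence of members in which consecutive ones share an edge. A \emph{cluster} is the union of a non-empty connected family. The \emph{surplus} of a cluster $K$ is
\[
 s(K)\coloneqq\ph(H)-\ph(K).
\]
The \emph{clusters of} a $k$-graph $G$ are the maximal clusters contained in $G$.
\end{definition}

The clusters of $G$ are edge-disjoint, and every copy of $H$ in $G$ lies in one of them. If a proper subgraph $X$ of a cluster $K$ has an edge, then some $\cop H\subseteq K$ shares an edge with $X$ and is not contained in $X$. By \eqref{eq:H},
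\begin{equation}\label{eq:step}
 \ph(X\cup\cop H)=\ph(X)+\ph(H)-\ph(X\cap\cop H)\leq\ph(X).
\end{equation}

The next lemma is the form in which we use the monotonicity of the balance from \cite{KSW}. A $k$-graph is \emph{minimally Ramsey} if it is Ramsey for $(H,L)$ and none of its proper subgraphs is.

\begin{lemma}\label{lem:balance}
Let $K$ be a cluster.
\begin{enumerate}[label=(\alph*)]
\item\label{it:mono} Every $X\subseteq K$ with an edge has $\ph(X)\geq\ph(K)$. Hence $s(K)\geq0$. If $m(K)\leq\alpha$, then $s(K)<k\alpha$.
\item\label{it:super} If $K_1,\dots,K_\ell\subseteq K$ are edge-disjoint clusters, then $\sum_i s(K_i)\leq s(K)$.
\item\label{it:global} If $G$ is minimally Ramsey and $m(G)\leq\alpha$, then the surpluses of the clusters of $G$ sum to less than $k\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{it:mono} follows from \eqref{eq:H} and repeated use of \eqref{eq:step}.

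For \ref{it:super}, we grow a subgraph $X\subseteq K$, starting with $X=K_1$. We maintain that each $K_i$ is either contained in $X$ or edge-disjoint from it, and that
\begin{equation}\label{eq:invariant}
 \ph(X)\leq\ph(H)-\sum_{i:\,K_i\subseteq X}s(K_i).
\end{equation}
If $X\neq K$, add a copy $\cop H$ as in \eqref{eq:step}. Then add, one at a time, every $K_i$ that was edge-disjoint from $X$ and shares an edge with $\cop H$. When $K_i$ is added, its intersection with the current subgraph has the same edges as $K_i\cap\cop H$ and at least as many vertices. This intersection thus has deficit at least $\ph(H)$, so adding $K_i$ lowers the deficit by at least $s(K_i)$. Both properties are preserved, and when $X=K$, inequality \eqref{eq:invariant} is the assertion.

For \ref{it:global}, note that every edge of $G$ lies in a copy of $H$, by minimality, so the clusters of $G$ partition its edges. We grow a union $X$ of these clusters satisfying \eqref{eq:invariant}, starting with a single cluster. Suppose that $X\neq G$. Some copy $\cop L$ has edges both in $X$ and outside it, since otherwise we could color the two parts separately. Let $K_1,\dots,K_\ell$ be the clusters outside $X$ that contain an edge of $\cop L$, and let $X'=X\cup K_1\cup\dots\cup K_\ell$. Let $L_0$ and $L_i$ be the sets of edges of $\cop L$ in $X$ and in $K_i$, respectively. By \eqref{eq:L},
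\[
 v_L-v_{L_0}\leq\frac{e_L-e_{L_0}}\beta=\sum_{i=1}^\ell\frac{e_{L_i}}\beta\leq\sum_{i=1}^\ell(v_{L_i}-k+1/\beta).
\]
Therefore
\[
 v_{X'}-v_X\leq v_L-v_{L_0}+\sum_{i=1}^\ell(v_{K_i}-v_{L_i})\leq\sum_{i=1}^\ell(v_{K_i}-k+1/\beta).
\]
As $e_{X'}-e_X=\sum_i e_{K_i}$, we obtain $\ph(X')\leq\ph(X)-\sum_i s(K_i)$, so $X'$ satisfies \eqref{eq:invariant}. Eventually $X=G$, and \ref{it:global} follows from $\ph(G)\geq0$ and $\ph(H)<k\alpha$.
\end{proof}

We also need to know that clusters in a sparse $k$-graph share few vertices.

\begin{lemma}\label{lem:overlap}
Let $K_1,\dots,K_\ell$, with $\ell\geq1$, be edge-disjoint clusters whose union has maximal density at most $\alpha$. Then
\begin{equation}\label{eq:overlap}
 \Bigl\lvert\bigcup_i V(K_i)\Bigr\rvert\geq\sum_i(v_{K_i}-k+1/\beta).
\end{equation}
Moreover, any two of the clusters share fewer than $2k$ vertices, and
\begin{equation}\label{eq:shared}
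 \sum_i\Bigl\lvert V(K_i)\cap\bigcup_{j\neq i}V(K_j)\Bigr\rvert<2k\ell.
\end{equation}
\end{lemma}
\begin{proof}
Since $s(K_i)\geq0$, we have $e_{K_i}\geq\alpha(v_{K_i}-k+1/\beta)$. Summing over $i$ gives \eqref{eq:overlap}. The statement about two clusters is \eqref{eq:overlap} applied to those two. If a vertex $x$ of the union lies in $d_x$ of the clusters, then \eqref{eq:overlap} gives $\sum_x(d_x-1)<k\ell$. This implies \eqref{eq:shared}, because $d_x\leq2(d_x-1)$ when $d_x\geq2$.
\end{proof}

\section{Proof of the deterministic lemma}\label{sec:det}
All our theorems follow from the next proposition.

\begin{proposition}\label{prop:det}
For every $k\geq3$ and $\eta>0$, there is a constant $v_0$ for which the following holds. Suppose that the strictly balanced pair $(H,L)$ of $k$-graphs satisfies one of these conditions:
\begin{enumerate}[label=(\alph*)]
\item\label{case:a} $v_H\geq k^3\alpha+k$;
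\item\label{case:b} $v_L\geq2k\alpha\beta/(\beta-1)^2$;
\item\label{case:c} $\beta\geq1+\eta$ and $v_H\geq v_0$;
\item\label{case:d} $H$ and $L$ are complete.
\end{enumerate}
Then no $k$-graph $G$ with $m(G)\leq\alpha$ is Ramsey for $(H,L)$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:dense}, and \ref{thm:cliques}]
By Theorems~\ref{thm:one} and~\ref{thm:prob}, a tuple has the Kohayakawa--Kreuter threshold whenever Proposition~\ref{prop:det} applies to one of its strictly balanced pairs of subgraphs.

If $\beta\geq1+\eta$ and \ref{case:c} fails, then $v_H$, and hence $\alpha$, is bounded in terms of $k$ and $\eta$. If \ref{case:b} fails as well, then $v_L$ is bounded too. This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:dense}, observe that $v_J-k+1/\beta\leq2(v_J-k)$ when $v_J>k$, so $\alpha\geq m_k(H_1)/2$. As $\alpha\leq v_H^k$, condition \ref{case:c} holds once $m_k(H_1)\geq2v_0^k$. The last assertion follows by taking $\eta=1$.

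Finally, a complete $k$-graph with more than $k$ vertices is strictly $k$-balanced. If $\mu\coloneqq m_k(H)>\beta$, then $(1+\mu x)/(1/\beta+x)$ is strictly increasing in $x\geq0$. Hence a pair of such complete $k$-graphs is strictly balanced, and Theorem~\ref{thm:cliques} follows from \ref{case:d}.
\end{proof}

A \emph{transversal} of a $k$-graph is a set of its edges that contains an edge of every copy of $H$ in it. Thus $G$ fails to be Ramsey for $(H,L)$ exactly when it has an $L$-free transversal.

\subsection{Proof of Proposition \ref{prop:det}\ref{case:a}}
We use a fractional orientation, as in \cite{CMSW}; the idea goes back to Hakimi~\cite{Hakimi}. Since $m(G)\leq\alpha$, the max-flow min-cut theorem provides weights $w(u,e)\geq0$, for $u\in e\in E(G)$, that sum to $1$ over the vertices of each edge and to at most $\alpha$ over the edges at each vertex.

Consider a linear order of $V(G)$ and a set $F$ of edges whose last vertices are distinct. Give each $e\in F$ the value $w(u,e)$, where $u$ is its last vertex, and choose the order and $F$ so that the total value is maximum. The last vertex covered by any non-empty subset of $F$ has degree one in that subset, so $F$ is $L$-free.

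Suppose that some copy $\cop H$ has no edge in $F$. Remove from $F$ the edges whose last vertex lies in $V(\cop H)$. The weights at the vertices of $\cop H$ sum to at most $\alpha v$, and the edges of $\cop H$ account for $e_H$ of this, so the value lost is at most $\ph(H)<k\alpha$. Now move $V(\cop H)$ to the front of the order and arrange it uniformly at random. The remaining edges of $F$ keep their last vertices. For each $u\in V(\cop H)$, let $e_u$ be an edge of $\cop H$ containing $u$ that maximizes $w(u,\cdot)$, and add $e_u$ to $F$ if $u$ is its last vertex. The expected value gained is
\[
 \frac1k\sum_{u}w(u,e_u)\geq\frac1{k\alpha}\sum_{e\in\cop H}\sum_{u\in e}w(u,e)^2\geq\frac{e_H}{k^2\alpha}\geq\frac{v-k}{k^2}\geq k\alpha.
\]
This contradicts the maximality of the value, so $F$ is a transversal.\qed

\subsection{Proof of Proposition \ref{prop:det}\ref{case:b}}
We first find a sparse transversal of a single cluster.

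\begin{lemma}\label{lem:sparse-transversal}
Let $K$ be a cluster and let $R$ be a set of $k$ vertices. Then $K$ has a transversal $F$ such that $R$ is not an edge of $F$ and $e_J\leq v_J-k+1+s(K)$ for every non-empty $J\subseteq F$.
\end{lemma}
\begin{proof}
Let $X_0$ be the vertex set of a copy of $H$ in $K$. As long as $X_{i-1}\neq V(K)$, let $S_i$ be a smallest non-empty set outside $X_{i-1}$ with $\ph(K[X_{i-1}\cup S_i])\leq\ph(K[X_{i-1}])$, and let $X_i=X_{i-1}\cup S_i$. By \eqref{eq:step}, such a set exists and $\ab{S_i}\leq v-k$.

Let $E_0$ be the edge set of $K[X_0]$, and for $i\geq1$ let $E_i$ be the set of edges of $K[X_i]$ meeting $S_i$. Write $\ab{E_0}=e_H+c_0$ and $\ab{E_i}=\alpha\ab{S_i}+c_i$. The numbers $c_i$ are non-negative and sum to $s(K)$. Since $\ab{E_i}>c_i+1$, we can choose $\lfloor c_i\rfloor+1$ edges other than $R$ from each $E_i$. Let $F$ be the set of all chosen edges. If $J\subseteq F$ meets exactly $j\geq1$ of the sets $E_i$, then $e_J\leq j+s(K)$ and $v_J\geq k+j-1$, as required.

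Now let $\cop H\subseteq K$, and let $i$ be least with $V(\cop H)\subseteq X_i$. It suffices to show that $\c_i^{}$-many omitted edges is the most possible, that is, $\ab{E_i\setminus E(\cop H)}\leq c_i$. This is clear if $i=0$. Otherwise, $T=V(\cop H)\cap S_i$ has between $1$ and $v-k$ elements, so it meets at least $\alpha\ab T$ edges of $\cop H$. The minimality of $S_i$ forces $T=S_i$, and so $\cop H$ contains at least $\alpha\ab{S_i}$ edges of $E_i$.
\end{proof}

Suppose now that $G$ is minimally Ramsey and $m(G)\leq\alpha$. By \eqref{eq:overlap} and Hall's theorem, the clusters $K$ of $G$ have pairwise disjoint subsets $O_K\subseteq V(K)$ with $\ab{O_K}=v_K-k$. Apply Lemma~\ref{lem:sparse-transversal} to each $K$ with $R=V(K)\setminus O_K$. The union of the resulting transversals is a transversal of $G$, so it contains a copy $\cop L$.

Let $K_1,\dots,K_\ell$ be the clusters containing edges of $\cop L$, and let $L_i$ be the set of its edges in $K_i$. Each $L_i$ covers a vertex of $O_{K_i}$, so $\ell\leq v_L$. The union of these clusters has at most $v_L+\sum_i(v_{K_i}-v_{L_i})$ vertices. Using \eqref{eq:overlap}, Lemma~\ref{lem:sparse-transversal}, and Lemma~\ref{lem:balance}\ref{it:global} in turn, we find that
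\[
 v_L\geq\sum_i(v_{L_i}-k+1/\beta)\geq\sum_i\bigl(e_{L_i}-1+1/\beta-s(K_i)\bigr)>e_L-(1-1/\beta)v_L-k\alpha.
\]
Since $e_L>\beta v_L-k\beta$ and $\beta\leq\alpha$, this yields $(\beta-2+1/\beta)v_L<2k\alpha$, contradicting \ref{case:b}.\qed

\section{The dense case}\label{sec:dense}
In this section, we prove Proposition~\ref{prop:det}\ref{case:c}. We fix $k$ and $\eta$, suppose that $\beta\geq1+\eta$, and take $v$ sufficiently large in terms of $k$ and $\eta$. We may assume that \ref{case:a} and \ref{case:b} fail, and so
\begin{equation}\label{eq:range}
 v\leq2k^3\alpha\qquad\text{and}\qquad v_L=O_{k,\eta}(v^k).
\end{equation}

We shall assemble a transversal from many pieces. The following notion prevents copies of $L$ from forming across them.

\begin{definition}
Let $R$ be a set of vertices. An \emph{$R$-fragment} in a $k$-graph $F$ is an embedding into $F$ of a non-empty set $L'$ of edges of $L$, such that every vertex of $L'$ that lies in an edge of $L$ outside $L'$ is mapped into $R$. We call $F$ \emph{$R$-safe} if it has no $R$-fragment.
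\end{definition}

Taking $L'=L$ shows that an $R$-safe $k$-graph is $L$-free. Since $L$ has minimum degree at least two, a single edge $e$ is $(e\setminus\{y\})$-safe for every $y\in e$.

\begin{lemma}\label{lem:glue}
If $F_1$ is $R_1$-safe, $F_2$ is $R$-safe, and $V(F_1)\cap(R\cup V(F_2))\subseteq R_1$, then $F_1\cup F_2$ is $R$-safe.
\end{lemma}
\begin{proof}
An $R$-fragment in $F_1\cup F_2$ must use an edge of $F_1$. Its restriction to the edges that are mapped into $F_1$ is then an $R_1$-fragment in $F_1$.
\end{proof}

The main work is in the next lemma.

\begin{lemma}\label{lem:safe}
If $K_0$ is a cluster with $m(K_0)\leq\alpha$ and $R$ is a set of at most $7k$ vertices, then $K_0$ has an $R$-safe transversal.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:det}\ref{case:c}]
By \eqref{eq:shared}, any non-empty collection of clusters of $G$ has a member that shares fewer than $2k$ vertices with the union of the others. We may therefore list the clusters of $G$ as $K_1,\dots,K_\ell$ so that each set $R_i=V(K_i)\cap\bigcup_{j>i}V(K_j)$ has fewer than $2k$ elements. Take an $R_i$-safe transversal of each $K_i$. Their union is a transversal of $G$. Applying Lemma~\ref{lem:glue} repeatedly, from the end of the list, shows that it is $\varnothing$-safe and hence $L$-free.
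\end{proof}

\subsection{Anchored clusters}
An \emph{anchored cluster} is a pair $(K,A)$, where $K$ is a cluster with $m(K)\leq\alpha$, and $A\subseteq V(K)$ has more than $6k$ elements. The set $A$ will contain all the vertices through which $K$ can interact with the rest of our construction. Let $\delta\coloneqq1/(4k^3)$ and $\lambda\coloneqq(k+1)/\delta$, and define the \emph{potential}
\[
 \Psi(K,A)\coloneqq\lambda s(K)+\ab A-6k\geq1.
\]

We now describe what it means to \emph{delete} an edge $e\in K$ from $(K,A)$. Make a list of the clusters of $K-e$. For a cluster $P$ on the list, let $R_P$ be the set of its vertices that lie in $A$, in $e$, or in another cluster currently on the list. As long as some $P$ has $\ab{R_P}\leq7k$, we \emph{discard} one such $P$, chosen by a fixed rule, and record its current set $R_P$. The clusters $K_1,\dots,K_\ell$ that remain, possibly none, are the \emph{survivors}.

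Call $e$ \emph{harmless} if one of its vertices lies neither in $A$ nor in any survivor. Let $A'=A$ if $e$ is harmless, and let $A'=A\cup e$ otherwise. Let $A_i$ be the set of vertices of $K_i$ that lie in $A'$ or in another survivor. As $K_i$ was not discarded, $\ab{A_i}>7k-k$. So the pairs $(K_i,A_i)$ are anchored clusters, and we call them the \emph{offspring} of the deletion. Finally, $e$ is \emph{productive} if
\[
 \sum_{i=1}^\ell\Psi(K_i,A_i)\leq\Psi(K,A)-1.
\]

\begin{lemma}\label{lem:potential}
Let $e$ be an edge of an anchored cluster $(K,A)$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:harmless} If $e$ is harmless, then the potentials of the offspring sum to at most $\Psi(K,A)$.
\item\label{it:neither} If $e$ is neither harmless nor productive, then there is exactly one survivor $K_1$. It satisfies
\[
 s(K_1)>s(K)-\delta,\qquad e\setminus A\subseteq V(K_1),\qquad\ab{A\setminus V(K_1)}\leq\ab{e\setminus A},
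\]
and $e$ contains a vertex of $A\setminus V(K_1)$. In particular, $e\not\subseteq A$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\ell=0$, then $e$ is productive. If $\ell\geq2$, then \eqref{eq:shared} gives $\sum_i\ab{A_i}\leq\ab A+k+2k\ell$. Together with Lemma~\ref{lem:balance}\ref{it:super}, this shows that
\[
 \sum_i\Psi(K_i,A_i)\leq\Psi(K,A)+7k-4k\ell\leq\Psi(K,A)-k,
\]
so $e$ is again productive. We may thus assume that $\ell=1$. If $e$ is harmless, then $A_1\subseteq A$ and $s(K_1)\leq s(K)$, which proves \ref{it:harmless}.

Suppose that $e$ is neither harmless nor productive. Then $e\setminus A\subseteq V(K_1)$ and
\[
 1>\Psi(K,A)-\Psi(K_1,A_1)=\lambda\bigl(s(K)-s(K_1)\bigr)+\ab{A\setminus V(K_1)}-\ab{e\setminus A}.
\]
This gives both inequalities in \ref{it:neither}. If $e\subseteq V(K_1)$, then Lemma~\ref{lem:balance}\ref{it:mono} would give $\ph(K)\leq\ph(K_1+e)=\ph(K_1)-1$, contradicting $s(K_1)>s(K)-\delta$. Hence some vertex of $e$ lies outside $K_1$, and this vertex belongs to $A$.
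\end{proof}

Thus, when there are no harmless edges, every edge inside $A$ is productive. The next lemma supplies productive edges elsewhere. We postpone its proof to Section~\ref{sec:select}.

\begin{lemma}\label{lem:select}
Suppose that $(K,A)$ has no harmless edge, and let $\cop H\subseteq K$ satisfy $V(\cop H)\not\subseteq A$. Then some vertex $y\in V(\cop H)\setminus A$ lies in at least $\alpha/2$ productive edges of $\cop H$.
\end{lemma}

\subsection{The deletion process and the proof of Lemma \ref{lem:safe}}
We argue by induction on $e_{K_0}$, so we assume the lemma for all clusters with fewer edges than $K_0$.

The process maintains a collection of \emph{active} anchored clusters, a set $F$ of randomly chosen edges, and a sequence $D_1,D_2,\dots$ of \emph{reserved} edge sets. Initially $F$ is empty, nothing is reserved, and the only active pair is $(K_0,A_0)$, where $A_0$ is a set of $7k$ vertices of $K_0$ containing $R\cap V(K_0)$. A $k$-set outside $F$ is \emph{dangerous} if adding it to $F$ would complete a copy of $L$.

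While some pair is active, we choose an active pair $(K,A)$ and select an edge $e\in K$ as follows. If $(K,A)$ has a harmless edge, let $e$ be one. Otherwise, fix a copy $\cop H\subseteq K$ and make one of the following \emph{random steps}.
\begin{enumerate}[label=(\Roman*)]
\item\label{step:I} Suppose that $V(\cop H)\subseteq A$. If more than half of the edges of $\cop H$ are dangerous, abort the process. Otherwise, let $e$ be a uniformly random non-dangerous edge of $\cop H$, and add it to $F$.
\item\label{step:II} Suppose that $V(\cop H)\not\subseteq A$. Take $y$ from Lemma~\ref{lem:select}, let $e$ be a uniformly random productive edge of $\cop H$ containing $y$, and add it to $F$.
\end{enumerate}
We then delete $e$ from $(K,A)$ and replace $(K,A)$ by its offspring. For each discarded cluster $P$, in the order of discarding, we reserve an $R_P$-safe transversal of $P$, which exists by induction. After that, if $e$ was harmless, we reserve $\{e\}$.

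The process terminates, because the total number of edges in active clusters decreases. By the definition of the offspring, every active pair $(K,A)$ satisfies the following at all times:
\begin{equation}\label{eq:anchors}
 \text{every vertex of $K$ lying in $R$, in $V(F)$, or in another active cluster belongs to $A$.}
\end{equation}
In particular, the vertex $y$ in step \ref{step:II} is not in $R\cup V(F)$. Such a step cannot complete a copy of $L$, so $F$ is always $L$-free.

\begin{claim}\label{claim:enough}
If the process does not abort and the final set $F$ is $R$-safe, then $F\cup\bigcup_iD_i$ is an $R$-safe transversal of $K_0$.
\end{claim}
\begin{proof}
When $e$ is deleted from $(K,A)$, each copy of $H$ in $K$ contains $e$, lies in a discarded cluster, or lies in a survivor. As no pair is active at the end, the union is a transversal.

Suppose that $D_i$ is the transversal of a discarded cluster $P$. By \eqref{eq:anchors} and the definition of $R_P$, every vertex of $P$ that lies in $R$, in the final set $V(F)$, or in some $V(D_j)$ with $j>i$ belongs to $R_P$. Suppose instead that $D_i=\{e\}$ for a harmless edge $e$. By \eqref{eq:anchors}, a vertex $y\in e$ witnessing harmlessness lies in none of these sets, and $D_i$ is $(e\setminus\{y\})$-safe. So we may add the reserved sets to $F$ in reverse order, and Lemma~\ref{lem:glue} shows that $R$-safety is preserved each time.
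\end{proof}

Every random step selects a productive edge; for step \ref{step:I}, this follows from Lemma~\ref{lem:potential}\ref{it:neither}. By Lemma~\ref{lem:potential}\ref{it:harmless}, the other steps do not increase the total potential. The number of random steps is therefore at most
\begin{equation}\label{eq:M}
 \Psi(K_0,A_0)\leq\lambda k\alpha+k\leq(\lambda+1)k\alpha.
\end{equation}

Next, condition on the history before a random step, and let $Y\subseteq R\cup V(F)$ have at most $k$ elements. We claim that the selected edge $e$ satisfies
\begin{equation}\label{eq:spread}
 \Pr(Y\subseteq e)\leq4v^{k-1-\ab Y}/\alpha.
\end{equation}
In step \ref{step:I}, we choose among at least $e_H/2\geq\alpha v/4$ edges, of which at most $v^{k-\ab Y}$ contain $Y$. In step \ref{step:II}, we choose among at least $\alpha/2$ edges through a vertex $y\notin Y$, of which at most $v^{k-1-\ab Y}$ contain $Y$. This proves \eqref{eq:spread}.

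Let $\Lambda\coloneqq4k!\,(\lambda+1)k$. From now on, $F$ denotes the set obtained when the process ends, whether or not it aborts.

\begin{claim}\label{claim:count}
Let $J$ be a $k$-graph with $q\geq1$ edges and no isolated vertices. Let $B\subseteq V(J)$, let $t=v_J-\ab B$, and fix an injection from $B$ to $R$. The expected number of embeddings of $J$ into $F$ that extend this injection is at most $\Lambda^qv^{t-q}$. If $B=\varnothing$, it is also at most $\Lambda^q\alpha v^{t-q-k+1}$.
\end{claim}
\begin{proof}
An embedding sends the edges of $J$ to edges selected in distinct random steps. By \eqref{eq:M}, there are at most $((\lambda+1)k\alpha)^q$ ways to assign such steps to the edges of $J$. Fix an assignment, and list the edges as $f_1,\dots,f_q$ in the order of their steps. Let $j_i$ be the number of vertices of $f_i$ in $B\cup f_1\cup\dots\cup f_{i-1}$, so that $\sum_i(k-j_i)=t$.

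Consider an embedding of $f_1,\dots,f_{i-1}$ that respects the injection and the assignment. It extends to $f_i$ in at most $k!$ ways, and only if the edge selected in the step assigned to $f_i$ contains a prescribed set of $j_i$ vertices. These vertices lie in $R$ or in edges added to $F$ earlier. By \eqref{eq:spread} and successive conditioning, the expected number of embeddings with this assignment is at most
\[
 \prod_{i=1}^q\frac{4k!\,v^{k-1-j_i}}\alpha=\Bigl(\frac{4k!}\alpha\Bigr)^qv^{t-q}.
\]
This gives the first bound. If $B=\varnothing$, then $j_1=0$, and we may replace the first factor $4k!\,v^{k-1}/\alpha$ by $k!$. This gives the second.
\end{proof}

Let $\gamma\coloneqq\eta/(1+\eta)$, so that $1-1/\beta\geq\gamma$. As $v$ is large, $\Lambda v^{-\gamma}\leq v^{-\gamma/2}$. In the next two claims, $o(1)$ denotes a quantity that tends to zero as $v\to\infty$, at a rate depending only on $k$ and $\eta$.

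\begin{claim}\label{claim:abort}
The process aborts with probability $o(1)$.
\end{claim}
\begin{proof}
Let $q=e_L-1$, so that $v_L-k=q/\beta$. For each edge $f$ of $L$, the $k$-graph $L-f$ has no isolated vertices. Every dangerous set is the image of some $f$ under an embedding of $L-f$ into $F$. By the second bound in Claim~\ref{claim:count}, the expected number of dangerous sets at the end of the process is at most
\[
 (q+1)\Lambda^q\alpha v^{1+q/\beta-q}\leq\alpha v\cdot(q+1)v^{-\gamma q/2}=o(1)\cdot\alpha v.
\]
If the process aborts, there are more than $e_H/2\geq\alpha v/4$ dangerous sets. The claim follows from Markov's inequality.
\end{proof}

\begin{claim}\label{claim:fragments}
The set $F$ is $R$-safe with probability $1-o(1)$.
\end{claim}
\begin{proof}
For $B\subseteq V(L)$ and an edge $f$ of $L$, let $L(B,f)$ be the smallest set of edges of $L$ that contains $f$ and, whenever it covers a vertex outside $B$, contains all the edges of $L$ at that vertex. A \emph{pattern} is a pair $(J,B\cap V(J))$, where $J=L(B,f)\neq L$ and $\ab B\leq7k$.

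Suppose that an embedding of $L'$ is an $R$-fragment in $F$. Let $B$ be the set of vertices it maps into $R$, and let $f\in L'$. Then $L(B,f)\subseteq L'$, and $L'\neq L$ since $F$ is $L$-free. So it suffices to show that, with probability $1-o(1)$, no pattern $(J,B)$ has an embedding into $F$ that maps $B$ into $R$.

Let $(J,B)$ be a pattern with $q$ edges and with $t$ vertices outside $B$. All the edges of $L$ meeting these $t$ vertices belong to $J$, and some edge of $L$ does not belong to $J$. Hence $t\leq v_L-k$, and so $q\geq\beta t$ by \eqref{eq:L}. By Claim~\ref{claim:count}, the pattern has such an embedding with probability at most
\[
 (7k)^{7k}\Lambda^qv^{t-q}\leq(7k)^{7k}v^{-\gamma q/2}.
\]
By \eqref{eq:range}, there are at most $(v_L+1)^{8k}\leq v^{9k^2}$ patterns in all. Those with $q\geq20k^2/\gamma$ therefore contribute $o(1)$ in total. The remaining patterns fall into a number of isomorphism classes that is bounded in terms of $k$ and $\eta$, and each class contributes $o(1)$.
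\end{proof}

By Claims~\ref{claim:abort} and~\ref{claim:fragments}, the hypothesis of Claim~\ref{claim:enough} holds with positive probability. The lower bound on $v$ needed for this does not depend on $K_0$ or $R$, so the induction is complete.\qed

\subsection{Proof of Lemma \ref{lem:select}}\label{sec:select}
Call a vertex $a\in A$ \emph{loose} if $K-a$ has a cluster $K^a$ with
\[
 s(K^a)>s(K)-\delta\qquad\text{and}\qquad\ab{A\setminus V(K^a)}\leq k.
\]
This cluster is unique. Indeed, two such clusters would share at least $\ab A-2k>2k$ vertices, contradicting Lemma~\ref{lem:overlap}.

Let $e$ be an edge of $K$ that is not productive. Lemma~\ref{lem:potential}\ref{it:neither} provides a cluster $K_1$ of $K-e$ and a vertex $a\in e\cap A$ outside $K_1$. Since $K_1\subseteq K-a\subseteq K-e$, it is also a cluster of $K-a$. Thus $a$ is loose and $K_1=K^a$. We conclude that
\begin{equation}\label{eq:loose}
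 \text{every non-productive edge $e$ contains a loose vertex $a$ with $e\setminus A\subseteq V(K^a)$.}
\end{equation}

We now shrink $\cop H$. Start with $Q=\cop H$. As long as there is a loose vertex $a\in V(Q)$ such that $Q\cap K^a$ has more than $k$ vertices, not all of them in $A$, replace $Q$ by $Q\cap K^a$. Each replacement removes a vertex, and by Lemma~\ref{lem:balance}\ref{it:mono},
\[
 \ph(Q\cap K^a)=\ph(Q)+\ph(K^a)-\ph(Q\cup K^a)\leq\ph(Q)+\ph(K^a)-\ph(K)<\ph(Q)+\delta.
\]
By \eqref{eq:range}, the final $Q$ satisfies $\ph(Q)\leq\ph(H)+\delta v\leq\ph(H)+\alpha/2$. It has more than $k$ vertices, not all in $A$. For every $x\in V(Q)$, \eqref{eq:H} gives
\[
 \ph(H)\leq\ph(Q-x)=\ph(Q)-\alpha+\deg_Q(x).
\]
So $Q$ has minimum degree at least $\alpha/2$. Since $\alpha\geq v/(2k^3)$ and $v$ is large, it follows that $v_Q>2k+2k^2$.

We claim that some $y\in V(Q)\setminus A$ lies in none of the clusters $K^a$ with $a\in V(Q)$ loose. If none of these clusters meets $V(Q)\setminus A$, then any $y\in V(Q)\setminus A$ will do. Otherwise, since the shrinking has stopped, each $K^a$ that does meet $V(Q)\setminus A$ contains at most $k$ vertices of $Q$. Such a cluster omits at most $k$ vertices of $A$, so $\ab{A\cap V(Q)}\leq2k$. In particular, $Q$ has at most $2k$ loose vertices. Hence at most $2k+2k^2$ vertices of $Q$ are unsuitable, and the claim follows.

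By \eqref{eq:loose}, every edge of $Q$ containing $y$ is productive, and there are at least $\alpha/2$ such edges. This proves Lemma~\ref{lem:select} and completes the proof of Proposition~\ref{prop:det}\ref{case:c}.\qed

\appendix
\section{Complete hypergraphs}\label{sec:cliques}
Here we prove Proposition~\ref{prop:det}\ref{case:d} by passing to links, an approach taken for the symmetric case in \cite{NPSS}. Let $H=K^{(k)}_{k+d}$ and $L=K^{(k)}_{k+d'}$, where $d\geq d'\geq1$. For $2\leq j\leq k$, call a $j$-graph \emph{$j$-Ramsey} if it is Ramsey for $(K^{(j)}_{j+d},K^{(j)}_{j+d'})$.

If $j\geq3$, then the link of each vertex $x$ of a minimal $j$-Ramsey $j$-graph is $(j-1)$-Ramsey. Otherwise, we could color the edges at $x$ according to a coloring showing that the link is not $(j-1)$-Ramsey, and color the remaining edges by minimality.

\begin{lemma}\label{lem:links}
Every $j$-Ramsey $j$-graph has at least $\binom{2d+j+1}j$ edges.
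\end{lemma}
\begin{proof}
Suppose that a graph has a proper vertex coloring with $2d+2$ classes. Divide the classes into two groups of $d+1$, and color the edges inside a group red and all other edges blue. There is no red $K_{d+2}$ and no blue triangle. So a $2$-Ramsey graph has chromatic number at least $2d+3$, and hence at least $\binom{2d+3}2$ edges.

For $j\geq3$, induction shows that a minimal $j$-Ramsey $j$-graph has minimum degree at least $\binom{2d+j}{j-1}$. It therefore has at least $2d+j+1$ vertices and at least $\frac{2d+j+1}j\binom{2d+j}{j-1}=\binom{2d+j+1}j$ edges.
\end{proof}

Let $G$ be minimally Ramsey for $(H,L)$. Applying Lemma~\ref{lem:links} to its links gives $m(G)\geq\frac1k\binom{k+2d}{k-1}$. If $d=1$, then $\alpha=k$ and $m(G)\geq(k+1)(k+2)/6>k$, because $k\geq3$. If $d\geq2$, then $\frac{k+d+1}{d+2}\geq\frac{d+4}{d+2}\geq\frac{d+1}d$, and so
\[
 m(G)\geq\frac1k\binom{k+d+1}{k-1}=\frac{k+d+1}{k(d+2)}\binom{k+d}{k-1}\geq\frac{d+1}{kd}\binom{k+d}{k-1}=\frac{e_H}d>\alpha.
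\]
In both cases $m(G)>\alpha$, as required.\qed

\end{document}
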